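\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\modm}{\mathcal{M}}
\newcommand{\fat}{\mathcal{F}\mathrm{at}_{g,n}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Polynomiality of the lattice count]{A short proof of polynomiality for the lattice count of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32G15; 05A15; 11P21}

\begin{abstract}
Norbury's count of lattice points in $\modm_{g,n}$ is, on each parity class, a polynomial of degree $3g-3+n$ in the squares of the boundary lengths. We give a short proof of this theorem by completing the square in Tutte's equation for maps, read in a single variable and modulo polynomials.
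\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n\geq1$ and $2g-2+n>0$. The space $\modm_{g,n}\times\br_+^n$ of genus $g$ curves with $n$ labeled, positively weighted points is a union of cells, one for each member of the finite set $\fat$ of labeled fatgraphs \cite{Har}. A point in the cell of $\Gamma$ is a vector $\ell$ of positive lengths for the $e(\Gamma)$ edges. Its weights are the resulting boundary lengths, which we denote by $A_\Gamma\ell$. Norbury \cite{NorCou} counted the integer points with given weights $\bb=(b_1,\dots,b_n)\in\bz_+^n$, where $\bz_+=\{1,2,\dots\}$.

\begin{defn}\label{def:N}
$\quad\displaystyle N_{g,n}(\bb)=\sum_{\Gamma\in\fat}\frac{\#\{\ell\in\bz_+^{e(\Gamma)}\mid A_\Gamma\ell=\bb\}}{|\Aut\Gamma|}.$
\end{defn}

A single summand is in general only piecewise quasi-polynomial. The main theorem of \cite{NorCou} says that the walls cancel in the sum, and that only even powers survive.

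\begin{theorem}[Norbury]\label{th:poly}
For each $\epsilon\in\{0,1\}^n$ there is a polynomial $N^\epsilon_{g,n}\in\bq[b_1^2,\dots,b_n^2]$ which equals $N_{g,n}(\bb)$ whenever $\bb\equiv\epsilon\pmod 2$. It is zero if $\sum\epsilon_i$ is odd, and otherwise has degree exactly $3g-3+n$ in the $b_i^2$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{th:poly}. The three companion results of \cite{NorCou} then take a few lines each. Two of them identify the extreme terms of the polynomials. Kontsevich's volume $V_{g,n}$ \cite{Kon} is defined, in its Euclidean normalisation, by
\begin{equation}\label{eq:vol}
V_{g,n}(\bb)\,d\bb=\sum_{\Gamma\in\fat\text{ trivalent}}\frac{(A_\Gamma)_*\,d\ell}{|\Aut\Gamma|}.
\end{equation}

\begin{theorem}[Norbury]\label{th:euler}
The constant term of $N^{(0,\dots,0)}_{g,n}$ is the orbifold Euler characteristic $\chi(\modm_{g,n})$.
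\end{theorem}

\begin{theorem}[Norbury]\label{th:vol}
If $\sum\epsilon_i$ is even, the top homogeneous part of $N^\epsilon_{g,n}$ is $2V_{g,n}$.
\end{theorem}

The third is a recursion, which we state with the factors $\frac12$ as corrected in \cite{NorStr}. Here and below, $I\sqcup J=B$ runs over all ways to divide the positions of a tuple $B$ into two sets, and $B\setminus b_j$ omits one entry.

\begin{theorem}[Norbury]\label{th:rec}
Let $2g-2+n>1$ and $B=(b_2,\dots,b_n)$. Then
\begin{align*}
b_1N_{g,n}(b_1,B)={}&\sum_{j>1}\bigl[H_j(b_1+b_j)+H_j(b_1-b_j)\bigr]\\
&+\frac12\sum_{\substack{p+q+r=b_1\\ r\text{ even}}}pqr\Bigl[N_{g-1,n+1}(p,q,B)\\
&\hspace{25mm}+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=B}}^{\rm stable}N_{g_1,|I|+1}(p,I)N_{g_2,|J|+1}(q,J)\Bigr],
\end{align*}
where $H_j$ is the odd function equal to $\frac12\sum_{p+q=m,\ q\text{ even}}pq\,N_{g,n-1}(p,B\setminus b_j)$ at $m\geq0$. The indices $p,q,r$ are positive, and ``stable'' excludes factors of type $(0,1)$ and $(0,2)$.
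\end{theorem}

In \cite{NorCou} the recursion comes first. A symmetric form of it is found by removing edges from fatgraphs and is matched with the form above. The parity of the resulting sums comes from a weighted version of Ehrhart reciprocity, and $N_{0,3}$ and $N_{1,1}$ are found by listing fatgraphs. Chapman, Mulase and Safnuk \cite{CMS} derive the recursion directly, in six cases, and Andersen et al.\ \cite{ABC} obtain it from a Mirzakhani--McShane identity. In genus zero there is a bijective proof of Theorem~\ref{th:poly} due to Bouttier, Guitter and Miermont \cite{BGMPla}.

The closest earlier proof starts from maps with arbitrary valencies. Tutte's equation leads to rational generating functions in $n$ variables which satisfy topological recursion \cite{Eyn,DMSS}; see also \cite{BGMe}. Their expansions have quasi-polynomial coefficients \cite{NSc}, and these coefficients count maps without leaves \cite{BGMZhu}. On this route one substitutes the explicit two-point function, and shows that the poles coupling different variables cancel.

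We also start from Tutte's equation, but we sum over the length of one face only and we discard all polynomial terms. What remains says that a square is known. The induction step is then a division by $\sqrt{x^2-4}$, which stays within the ring $\bq[x,(x^2-4)^{-1}]$ when the series are suitably normalised. This gives Theorem~\ref{th:poly} in one variable, and symmetry gives it in all of them. No recursion kernel is computed and no poles have to be cancelled. Neither Ehrhart theory nor the values of $N_{0,3}$ and $N_{1,1}$ are used. The only maps that we count by hand are trees and cycles.

The ingredients are classical, and only their assembly into this short argument is claimed as new. Lemma~\ref{th:tutte} is due to Tutte \cite{Tut} and Walsh and Lehman \cite{WLe}. Lemma~\ref{th:prune} is the usual pruning of trees, a special case of the decomposition in \cite{BGMZhu}. Completing the square goes back to the quadratic method \cite{Bro}, and the two shifts we use for it are the customary ones in matrix models \cite{Eyn}. Treating all faces but one as parameters is familiar from \cite{ACKM,CFa}.

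Section~\ref{sec:fat} fixes notation and proves three lemmas. The induction is in Section~\ref{sec:poly}, and Section~\ref{sec:deg} finds the degree, which completes the proofs of Theorems~\ref{th:poly} and~\ref{th:vol}. Theorem~\ref{th:rec} is deduced in Section~\ref{sec:rec} and Theorem~\ref{th:euler} in Section~\ref{sec:euler}.

\section{Fatgraphs}\label{sec:fat}

A {\em map} of type $(g,n)$ is a graph obtained by gluing in pairs the sides of $n$ labeled polygons, its {\em faces}, so as to form a connected oriented surface of genus $g$. The {\em length} of a face is its number of sides. Isomorphisms preserve the orientation and the labels, and a {\em weighted} count gives each isomorphism class the weight $1/|\Aut|$. A map is {\em pruned} if all its valencies are at least $2$, and is a {\em fatgraph} if they are at least $3$. By Euler's formula a fatgraph has at most $6g-6+3n$ edges, with equality exactly when it is trivalent. The column of the matrix $A_\Gamma$ for an edge is the sum of the basis vectors of the faces on its two sides.

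Divide each edge of a fatgraph with integer lengths into edges of length one. By the orbit--stabiliser theorem, $N_{g,n}(\bb)$ is the weighted number of pruned maps of type $(g,n)$ with face lengths $\bb$. This description also makes sense in type $(0,2)$, where the pruned maps are cycles. Put
\[
\hN_g(b_1,\dots,b_n)=b_1\cdots b_n\,N_{g,n}(b_1,\dots,b_n),\qquad\text{so that}\quad \hN_0(b,b')=b\,\delta_{b,b'}.
\]
Let $M_g(k_1,\dots,k_n)$ be the number of all maps of type $(g,n)$ with face lengths $k_i$ and a marked side in each face. Automorphisms act freely on sides, so this is $k_1\cdots k_n$ times the weighted number of unmarked maps. We allow a single vertex on the sphere by setting $M_0(0)=1$. Every other $M_g$ with a zero argument vanishes, as does $M_{-1}$.

\subsection{Generating functions}

We work with formal Laurent series in $z$, or equivalently in $x^{-1}$, where
\[
x=z^{-1}+z,\qquad y=z^{-1}-z,\qquad y^2=x^2-4.
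\]
Let $R=\bq[x,y^{-2}]$ be the ring of rational functions of $x$ with no finite poles except $x=\pm2$. An {\em odd quasi-polynomial} is a function $P(b)+(-1)^bQ(b)$ on $\bz_+$, where $P$ and $Q$ are odd polynomials over $\bq$.

\begin{lemma}\label{th:ring}
The series $\sum_{b\geq1}a(b)z^b$ lies in $R$ if and only if $a$ is an odd quasi-polynomial.
\end{lemma}

\begin{proof}
By partial fractions, the elements of $R$ which vanish at $x=\infty$ are spanned by the $(x\pm2)^{-m}$ with $m\geq1$. We have
\[
\frac1{(x-2)^m}=\frac{z^m}{(1-z)^{2m}}=\sum_{b\geq1}\frac{b\,(b^2-1^2)\cdots(b^2-(m-1)^2)}{(2m-1)!}\,z^b,
\]
and these coefficients form a basis of the odd polynomials in $b$. For $(x+2)^{-m}$, replace $z$ by $-z$.
\end{proof}

For possibly empty tuples $K$ and $B$ of positive integers, define
\begin{align*}
W_g(K)&=\sum_{k\geq0}M_g(k,K)\,x^{-k-1},& D_g(K)&=\sum_{p,q\geq1}M_g(p,q,K)\,x^{-p-q-2},\\
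w_g(B)&=\sum_{b\geq1}\hN_g(b,B)\,z^b,& d_g(B)&=\sum_{p,q\geq1}\hN_g(p,q,B)\,z^{p+q}.
\end{align*}
The series $W_0(\emptyset)$ counts rooted plane trees. It therefore satisfies the Catalan equation $xW=1+W^2$, and so $W_0(\emptyset)=z$.

\begin{lemma}\label{th:prune}
In each type other than $(0,1)$, the series $yW_g(K)$ span the same vector space over $\bq$ as the series $w_g(B)$, and the $y^2D_g(K)$ span the same space as the $d_g(B)$.
\end{lemma}

\begin{proof}
Repeatedly deleting the leaves of a map which is not a tree gives a unique pruned map of the same type. The original is recovered by planting a rooted plane tree, possibly trivial, in each corner. Give each side of face $i$ the weight $x_i^{-1}$. A side of the pruned map, together with the tree in the next corner, then contributes the tree series $z_i$. By the orbit--stabiliser theorem,
\[
\sum_{\mathbf{k}\in\bz_+^n}\frac{M_g(\mathbf{k})}{k_1\cdots k_n}\prod_ix_i^{-k_i}=\sum_{\bb\in\bz_+^n}N_{g,n}(\bb)\prod_iz_i^{b_i}.
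\]
Differentiate once in each $x_i$. Since $dz/dx=-z/y$, we get
\begin{equation}\label{eq:prune}
\sum_{\mathbf{k}}M_g(\mathbf{k})\prod_ix_i^{-k_i-1}=\sum_{\bb}\hN_g(\bb)\prod_i\frac{z_i^{b_i}}{y_i}.
\end{equation}
Now $z^b/y=x^{-b-1}+O(x^{-b-2})$. Hence, in any one variable, each coefficient of either expansion is a finite linear combination of coefficients of the other. For the first claim, compare coefficients in all variables but the first. For the second, compare them in all but the first two, and then set $x_1=x_2=x$.
\end{proof}

From now on, $\equiv$ between two series means that they differ by an element of $\bq[x]$.

\begin{lemma}\label{th:tutte}
For $K=(k_2,\dots,k_n)$,
\[
xW_g(K)\equiv\sum_{j>1}k_jx^{k_j-1}W_g(K\setminus k_j)+D_{g-1}(K)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=K}}W_{g_1}(I)W_{g_2}(J).
\]
\end{lemma}

\begin{proof}
For $k\geq1$ the coefficient of $x^{-k}$ on the left is $M_g(k,K)$. Take a map counted by this number, and erase the edge that carries the marked side of face $1$. If this side was glued to one of the $k_j$ sides of face $j>1$, the two faces merge into one of length $k+k_j-2$. Otherwise face $1$ splits into faces of lengths $p$ and $q$ with $p+q=k-2$, and either the genus drops by one or the map falls into two pieces. A piece may be a single vertex. The erased edge determines a marked side in each new face of positive length. Each operation is reversible, once we record in the first case which side of face $j$ was used. The three outcomes give the coefficients of $x^{-k}$ in the three terms on the right.
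\end{proof}

\subsection{Polynomiality}\label{sec:poly}

To complete the square in Lemma~\ref{th:tutte}, put $Y_g(K)=W_g(K)$ with two exceptions:
\[
Y_0(\emptyset)=W_0(\emptyset)-\tfrac12x=-\tfrac12y,\qquad Y_0(k)=W_0(k)+\tfrac12kx^{k-1}.
\]
The shifts are polynomials, and their cross terms with $W$ are exactly the two linear terms of the lemma. So the lemma reads $D_{g-1}(K)+\sum Y_{g_1}(I)Y_{g_2}(J)\equiv0$. Separating the two terms which contain $Y_0(\emptyset)$, we obtain for $(g,n)\neq(0,1)$
\begin{equation}\label{eq:key}
yY_g(K)\equiv D_{g-1}(K)+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I\sqcup J=K}}Y_{g_1}(I)Y_{g_2}(J),
\end{equation}
where the prime excludes factors of type $(0,1)$.

\begin{proof}[Proof of Theorem~\ref{th:poly}, apart from the degree]
We prove the following together, by induction on $2g+n$.
\begin{itemize}
\item[(a)] $yY_g(K)\in R$ for all $K=(k_2,\dots,k_n)$.
\item[(b)] If $2g-2+n>0$, then $\hN_g(b_1,\dots,b_n)$ is a finite sum of products $a_1(b_1)\cdots a_n(b_n)$ of odd quasi-polynomials.
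\end{itemize}
Dividing (b) by $b_1\cdots b_n$ gives the polynomials $N^\epsilon_{g,n}$.

In type $(0,1)$ we have $yY_0(\emptyset)=-y^2/2\in R$. In any other type, every series on the right of \eqref{eq:key} has a smaller value of $2g+n$. By (a), each product in the sum lies in $y^{-2}R=R$. Each series $d_{g-1}(B)$ of type $(g-1,n+1)$ also lies in $R$. In type $(0,2)$ it equals $\sum bz^{2b}=y^{-2}$, and in the other types this follows from (b) and Lemma~\ref{th:ring}. Thus $D_{g-1}(K)\in R$ by Lemma~\ref{th:prune}, and \eqref{eq:key} gives (a).

Now let $2g-2+n>0$, so that $Y_g(K)=W_g(K)$. By (a) and Lemma~\ref{th:prune}, every $w_g(B)$ lies in $R$. By Lemma~\ref{th:ring}, $\hN_g$ is an odd quasi-polynomial in $b_1$ when the other variables are fixed. The same holds for each $b_i$, since $\hN_g$ is symmetric. No edge is longer than $\sum b_i$, so $N_{g,n}(\bb)=O\bigl((\sum b_i)^{6g-6+3n}\bigr)$. All these quasi-polynomials therefore have bounded degree, and lie in one finite-dimensional space $E$. Choose interpolation points $c_s\in\bz_+$ and functions $a_s\in E$, finite in number, such that $a=\sum_sa(c_s)a_s$ for all $a\in E$. Interpolating in each variable in turn gives
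\[
\hN_g(b_1,\dots,b_n)=\sum_{s_1,\dots,s_n}\hN_g(c_{s_1},\dots,c_{s_n})\,a_{s_1}(b_1)\cdots a_{s_n}(b_n),
\]
which is (b).
\end{proof}

{\em Example.} In type $(1,1)$ the primed sum is empty, so $w_1(\emptyset)\equiv y^{-4}$. Both sides vanish at $z=0$, hence
\[
\sum_{b\geq1} bN_{1,1}(b)z^b=\frac{z^4}{(1-z^2)^4},\qquad\text{and}\quad N_{1,1}(b)=\frac{b^2-4}{48}\ \text{ for even }b.
\]

\subsection{Degree}\label{sec:deg}

As in \cite{NorCou}, the leading term is found by refining the lattice.

\begin{proof}[End of the proof of Theorem~\ref{th:poly}, and proof of Theorem~\ref{th:vol}]
Since $\sum b_i$ is twice the total edge length, $N^\epsilon_{g,n}=0$ when $\sum\epsilon_i$ is odd. Let $\sum\epsilon_i$ be even. For a continuous function $\phi$ with compact support in $\br_+^n$, put
\[
S(L)=\sum_{\bb\equiv\epsilon\ (\mathrm{mod}\ 2)}N_{g,n}(\bb)\,\phi(\bb/L).
\]
The dual graph of a fatgraph $\Gamma$ is connected, so modulo $2$ the columns of $A_\Gamma$ span exactly the vectors with even sum. Thus a proportion $2^{1-n}$ of the classes of $\ell$ modulo $2$ are sent to $\epsilon$. Definition~\ref{def:N} then expresses $S(L)$ as a sum of Riemann sums, one for each $\Gamma$, and the trivalent graphs dominate:
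\[
L^{-(6g-6+3n)}S(L)\longrightarrow2^{1-n}\int\phi\,d\mu\qquad(L\to\infty),
\]
where $\mu$ is the measure on the right of \eqref{eq:vol}. It is non-zero because trivalent fatgraphs of type $(g,n)$ exist. In particular $N^\epsilon_{g,n}\neq0$. If its top homogeneous part $P$ has degree $m$ in the $b_i$, then also
\[
L^{-m-n}S(L)\longrightarrow2^{-n}\int\phi P\,d\bb.
\]
Neither limit vanishes for all $\phi$. Hence $m=6g-6+2n$ and $P\,d\bb=2\,d\mu$.
\end{proof}

\subsection{Recursion}\label{sec:rec}

The recursion was not needed above, but it can be read off from \eqref{eq:key}.

\begin{proof}[Proof of Theorem~\ref{th:rec}]
Take the linear combination of \eqref{eq:key} over $K$ which, by \eqref{eq:prune}, turns $yW_g(K)$ into $w_g(B)$. It acts separately on each $k_j$, and turns $yY_0(k_j)$ into a Laurent polynomial $U_j\in b_jz^{b_j}+y\,\bq[x]$. In type $(0,2)$, equation \eqref{eq:key} says that $U_j\in\bq[x]$. The substitution $z\mapsto1/z$ fixes $x$ and negates $y$, so $U_j=\frac12b_j(z^{b_j}+z^{-b_j})$. For $2g-2+n>1$ we thus have
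\[
w_g(B)\equiv\frac1{y^2}\Bigl[\sum_{j>1}b_j(z^{b_j}+z^{-b_j})\,w_g(B\setminus b_j)+d_{g-1}(B)+\sum^{\rm stable}w_{g_1}(I)w_{g_2}(J)\Bigr].
\]
Expand $y^{-2}=\frac12\sum_{r>0\text{ even}}rz^r$. On both sides, subtract the coefficient of $z^{-b_1}$ from that of $z^{b_1}$, an operation which annihilates $\bq[x]$. Division by $b_2\cdots b_n$ gives the stated formula.
\end{proof}

\section{Euler characteristic}\label{sec:euler}

We include Norbury's argument from \cite{NorCou} for completeness. It uses the formula
\[
\chi(\modm_{g,n})=\sum_{\Gamma\in\fat}\frac{(-1)^{e(\Gamma)-n}}{|\Aut\Gamma|},
\]
which comes from the cell decomposition \cite{Har,Pen}.

\begin{proof}[Proof of Theorem~\ref{th:euler}]
Summing over the length of each edge in Definition~\ref{def:N} gives
\[
\sum_{\bb\in\bz_+^n}N_{g,n}(\bb)\,z^{b_1+\dots+b_n}=\sum_{\Gamma\in\fat}\frac1{|\Aut\Gamma|}\Bigl(\frac{z^2}{1-z^2}\Bigr)^{e(\Gamma)}.
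\]
At $z=\infty$ the right side equals $(-1)^n\chi(\modm_{g,n})$. By Theorem~\ref{th:poly}, the left side is a linear combination of products of $n$ factors, one product for each monomial of each $N^\epsilon_{g,n}$. A factor has the form $(z\frac{d}{dz})^m\frac{z^2}{1-z^2}$ if $\epsilon_i=0$, and $(z\frac{d}{dz})^m\frac{z}{1-z^2}$ if $\epsilon_i=1$. All of these vanish at $z=\infty$ except $\frac{z^2}{1-z^2}$ itself, which takes the value $-1$. So the left side equals $(-1)^n$ times the constant term of $N^{(0,\dots,0)}_{g,n}$ there.
\end{proof}

\end{document}
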